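\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\TV}{d_{\rm TV}}

\begin{document}
\title{Covert Millimeter-Wave Communication:\\
Capacity under Strict Covertness and the Optimality of Noise Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the covert capacity of a directional link protected by an uninformed jammer, in the limit of strict covertness. A transmitter Alice uses an antenna array to reach a receiver Bob, while a warden Willie tests whether she is active. Existing analyses of such links take the jamming signal to be Gaussian noise and optimize a few parameters. We allow every space-time code, every secret key, and every jamming distribution. Let $\delta$ be Willie's permitted advantage over guessing, $\rho$ the maximum jamming-to-noise ratio at Bob, and $G$ the best ratio of Alice's gain toward Bob to her mean gain toward Willie, both measured relative to the jammer. Suppose that Willie's relative channel has an unknown phase and a finite covariance, and that he hears the jammer at least as well as Bob does. We prove that the covert capacity is
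\[
\log\Big(1+\frac{\delta G\rho}{1+\rho}\Big)+o(1)\log(2+\rho)\qquad\text{as }\delta\to0,
\]
uniformly in $G$ and $\rho$. Hence a single beam, a Gaussian codebook, and white noise of uniformly random power are asymptotically optimal. This covers the millimeter-wave regime, in which $G$ is at least of order $1/\delta$ and the rate does not vanish. We also treat a warden who may be anywhere outside a sector, for whom Dolph--Chebyshev beamforming is asymptotically optimal. Finally, we show that neither the factor $\log(2+\rho)$ nor the phase assumption can be removed.
\end{abstract}

\begin{IEEEkeywords}
Covert communication, mmWave communication, covert capacity, uninformed jammer, artificial noise, beamforming, converse.
\end{IEEEkeywords}

\section{Introduction}\label{Sec1}
\IEEEPARstart{W}{ireless} users sometimes need to conceal that they are transmitting at all, which encryption cannot do. Covert communication asks how much a transmitter Alice can deliver to a receiver Bob while a warden Willie remains unable to tell whether she is active. Over a Gaussian channel with known statistics, the answer is of order $\sqrt n$ bits in $n$ channel uses \cite{bash}. The constant in this square root law is known for discrete, scalar Gaussian, and multi-antenna channels \cite{wwz,bloch,wangbloch}, and the effect of very large arrays is studied in \cite{bendary}.

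Sobers \textit{et al.} \cite{sobers} showed that a positive rate is possible with the help of an \textit{uninformed} jammer, whose signal is independent of Alice's activity. Their jammer sends Gaussian noise with a uniformly random power. This construction has become a standard design. Later work optimizes the spatial covariance of the noise \cite{shmuel}, the distribution of its power \cite{chen}, and its use in routing \cite{gillani}. Capacity bounds for discrete memoryless channels with a jammer are given in \cite{zivarifard}.

The rate of this design falls with Willie's permitted advantage $\delta$. Jamali and Mahdavifar \cite{jamali} observed that millimeter-wave (mmWave) beams can make up for the loss. Their transmitter points a data beam at Bob and a noise beam at Willie, and they evaluate its detection error, outage probability, and ergodic rate. For the antenna patterns they consider, the signal-to-jamming ratio is about $40$ dB higher at Bob than at Willie, so several bits per channel use can be sent covertly. They list the best distribution of the jamming power, and uncertainty about Willie's location, as open directions.

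Both directions are part of a more basic question: what is the capacity of such a link? The results above for Gaussian channels with a jammer are achievable rates, or optima within the family of noise jammers. It is not evident that this family is the right one. A jammer can also send codewords or lattice points, which Bob may be able to remove. On the wiretap channel, structured jamming beats noise by an unbounded amount \cite{heyener}, even when the eavesdropper's channel is unknown \cite{xieulukus}.

In this paper, we answer the question for strict covertness. Let $G$ be the beamforming advantage of Bob over Willie, and let $\rho$ be the maximum jamming-to-noise ratio at Bob. Noise jamming achieves
\begin{equation}\label{C0}
C_0\triangleq\log\Big(1+\frac{\delta G\rho}{1+\rho}\Big).
\end{equation}
We prove that no scheme exceeds $C_0$ by more than $o(1)\log(2+\rho)$ as $\delta\to0$. The bound is uniform in $G$, so it identifies the capacity when the rate is of order one or larger. We know of no published converse that does so over all jamming distributions.

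The proof starts from a simple observation. If the jamming signal can hide one of Alice's codewords, then it cannot be reliably told apart from a signal containing almost $1/\delta$ of them. Bob must therefore be able to decode in the presence of that many foreign codewords. We show that their sum is as harmful as Gaussian noise, whatever the code. At moderate jamming power, we first reveal a faint Gaussian observation of each codeword, a device from stochastic localization \cite{eldan,elalaoui}. We then project the score function, as in information-theoretic central limit theorems \cite{johnson}. High-dimensional entropic limit theorems such as \cite{emz,maitre} assume log-concavity, which codebooks lack, so we prove the version that we need. At large jamming power, we use entropy inequalities for sums \cite{madiman,konto} and a pigeonhole argument on repeated convolutions, in the spirit of \cite{hochman}.

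Our contributions are the following.
\begin{itemize}
\item We characterize the covert capacity as $\delta\to0$, uniformly over all beamforming gains and jamming powers (Theorem~\ref{main}). For fixed $\rho$ and a bounded warden channel, the error is $O(\delta^{1/5})$ (Theorem~\ref{moderate}).
\item We deduce that the noise jamming of \cite{jamali} is asymptotically optimal among all codes and jamming waveforms.
\item We obtain the asymptotic capacity when covertness must hold at every location in a region (Corollary~\ref{region}), and from it the number of antennas needed for a given rate.
\item We show that for fixed $\delta$ the capacity grows like $\delta\log\rho$, up to constant factors, although $C_0$ is bounded in $\rho$ (Proposition~\ref{prelog}). The logarithmic factor in the error is thus necessary.
\end{itemize}

Section~\ref{Sec2} gives the model. Section~\ref{Sec3} derives what covertness forces on an arbitrary scheme, and Section~\ref{Sec4} proves the capacity theorem. Applications and limitations are discussed in Section~\ref{Sec5}, and Section~\ref{Sec6} concludes.

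\section{Channel and System Models}\label{Sec2}
We first describe the channel, and then define the covert capacity. Logarithms are natural, $h(\cdot)$ is differential entropy, $D(\cdot\|\cdot)$ is relative entropy, and $\TV\in[0,1]$ is total variation distance. A \textit{standard} Gaussian vector has law $\CN(0,I)$.

\subsection{Channel Model}\label{Sec2A}
Alice has $N$ antennas. The jammer, Bob, and Willie each have one radio-frequency chain, possibly behind a fixed analog beam. In a block of $n$ channel uses, Alice sends $X=(X^{(1)},\dots,X^{(N)})\in\CC^{Nn}$ and the jammer sends $J\in\CC^n$. For $a\in\CC^N$, write $a^*X\triangleq\sum_j\bar a_jX^{(j)}\in\CC^n$. We measure signals in units of Bob's noise, and divide each received signal by the jammer's channel coefficient to that receiver. Bob and Willie then observe
\begin{equation}\label{channel}
Y_b=b^*X+J+Z_b,\qquad Y_w=g^*X+J+\sigma Z_w,
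\end{equation}
where $Z_b$ and $Z_w$ are independent standard Gaussian vectors. Thus $b$ and $g$ are ratios of Alice's channel coefficients to the jammer's. The event $\sigma\le1$ means that the jamming-to-noise ratio is at least as high at Willie as at Bob.

The vector $b\ne0$ is fixed and known to all. The pair $(g,\sigma)$ is random, constant over the block, and independent of all signals. Willie knows its value, whereas the other parties know only its law. We assume throughout that
\begin{enumerate}
\item[(A1)] $(e^{i\theta}g,\sigma)$ has the same law as $(g,\sigma)$ for every real $\theta$;
\item[(A2)] $\Sigma\triangleq\E[gg^*]$ is finite and invertible.
\end{enumerate}
Assumption (A1) says that the phase of Alice's signal relative to the jammer's is unknown at the warden's antenna. This is natural for a passive node at millimeter wavelengths. Otherwise the law is arbitrary, and it may include blockage, fading, and a random location. Define
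\begin{equation}\label{G}
\hat g\triangleq\Sigma^{-1/2}g,\qquad
G\triangleq b^*\Sigma^{-1}b=\max_{w\ne0}\frac{|b^*w|^2}{\E|g^*w|^2}.
\end{equation}
We call the warden \textit{$\kappa$-regular} if $\sigma=1$ and $\|\hat g\|^2\le\kappa$ almost surely. In that case $\kappa\ge\E\|\hat g\|^2=N$.

\subsection{System Model}\label{Sec2B}
A scheme of rate $R$ consists, for each $n$, of a code and a jamming distribution. The message $M$ is uniform on $\lceil e^{nR}\rceil$ values. Alice and Bob share a secret key of arbitrary size, independent of $M$. Under hypothesis $\mathbb H_1$, the input $X$ is an arbitrary function of $M$ and the key. Under $\mathbb H_0$, it is zero. No power limit is imposed on Alice. The signal $J$ is independent of the hypothesis, the message, and the key, and it may have any distribution with
\begin{equation}
\|J\|^2\le n\rho\quad\text{almost surely}.
\end{equation}

Let $Q_0$ and $Q_1$ be the laws of $Y_w$ under the two hypotheses, given $(g,\sigma)$. The least sum of false alarm and missed detection probabilities is $P^*_{e,w}=1-\TV(Q_0,Q_1)$. Following \cite{jamali}, we call a scheme \textit{$\delta$-covert}, for $0<\delta<1$, if $\liminf_n\E[P^*_{e,w}]\ge1-\delta$. Equivalently,
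\begin{equation}\label{covert}
\limsup_{n\to\infty}\E[\TV(Q_0,Q_1)]\le\delta.
\end{equation}
The \textit{covert capacity} $C$ is the supremum of the rates of $\delta$-covert schemes whose decoding error probability tends to zero.

The following lower bound uses the construction of \cite{sobers,jamali}.

\begin{proposition}\label{ach}
$C\ge C_0$.
\end{proposition}
\begin{proof}
Fix $\rho'<\rho$. The jammer draws $P_J$ uniformly from $[0,\rho']$ and sends $\CN(0,P_JI)$ noise. It stays silent if that noise violates the energy limit, which has vanishing probability. Let $w=\Sigma^{-1}b/\sqrt G$, so that $\E|g^*w|^2=1$ and $|b^*w|^2=G$. The key is a random codebook with independent $\CN(0,\delta\rho')$ entries, and Alice sends her codeword along the beam $w$.

Under either hypothesis, Willie sees white Gaussian noise whose variance is uniform on an interval of length $\rho'$. Under $\mathbb H_1$, the interval is shifted by $\delta\rho'|g^*w|^2$. Hence $\TV(Q_0,Q_1)\le\delta|g^*w|^2+o(1)$ uniformly in $(g,\sigma)$, which gives \eqref{covert}. Bob uses minimum-distance decoding. Its error probability increases with the noise variance, which is at most $1+\rho'$. So all rates below $\log(1+\delta G\rho'/(1+\rho'))$ are achievable. Let $\rho'\uparrow\rho$.
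\end{proof}

\section{Consequences of Willie's Detection Constraint}\label{Sec3}
In this section, and in Sections~\ref{Sec4A} and \ref{Sec4B}, we fix a $\kappa$-regular warden and a reliable $\delta$-covert scheme of rate $R$. Replacing $(X,g,b)$ by $(\Sigma^{1/2}X,\hat g,\Sigma^{-1/2}b)$, we may assume that
\[
\E[gg^*]=I,\qquad\|g\|^2\le\kappa,\qquad\|b\|^2=G.
\]
Put $s\triangleq1+\rho$. Let $\mu$ be the law of $W\triangleq J+Z$, where $Z$ is standard Gaussian. This is both Bob's interference and Willie's observation under $\mathbb H_0$. Let $\nu$ be the law of $g^*X$ under $\mathbb H_1$. In the proofs, $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

\subsection{Hiding Many Codewords}
\begin{lemma}\label{copies}
For every fixed integer $K\ge1$, $\ \TV(\mu*\nu^{*K},\mu)\le K\delta+o(1)$.
\end{lemma}
\begin{proof}
For $K=1$, this follows from \eqref{covert} and the convexity of $\TV$. Convolution does not increase $\TV$, so $\TV(\mu*\nu^{*(k+1)},\mu*\nu^{*k})\le\delta+o(1)$ for every $k$. Sum over $k<K$.
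\end{proof}

\subsection{The Energy of Alice's Signal}
We next bound the energy of most codewords. The bound is sharp once a few dimensions are removed. A projection on $\CC^n$ acts on $X$ antenna by antenna.

\begin{lemma}\label{energy}
Let $36\kappa\delta\le\beta\le1$. There are an orthogonal projection $\Pi$ on $\CC^n$, with kernel of dimension $\lceil\sqrt n\,\rceil$, and an event $\mathcal S$ determined by $X$, such that
\begin{equation}\label{p}
p\triangleq\Pr(\mathcal S^c)\le6\kappa\delta/\beta+o(1).
\end{equation}
Moreover, if $X'$ has the law of $X$ given $\mathcal S$, then for large $n$
\begin{equation}\label{energies}
\|X'\|^2\le ns,\qquad\E\|X'\|^2\le5ns\delta,\qquad
\frac1n\E\|\Pi X'\|^2\le\frac{(1+\beta)\rho\delta}{1-p}+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $u=g^*X$, which is independent of $W$. If $\varphi$ takes values in an interval of length $r$, then Lemma~\ref{copies} gives
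\begin{equation}\label{test}
\E[\varphi(W+u)-\varphi(W)]\le r\delta+o(1).
\end{equation}

First take $\varphi(y)=\min\{\|y\|^2/n,4s\}$. If neither $W+u$ nor $W-u$ reaches the cap, then the average of $\varphi(W\pm u)$ is $\varphi(W)+\|u\|^2/n$, by the parallelogram law. Otherwise this average is at least $2s$, while $\varphi(W)\le s+o(1)$ with probability tending to one. Since $u$ and $-u$ have the same law, \eqref{test} yields
\begin{equation}\label{test1}
\E\min\{\|u\|^2/n,\,s\}\le4s\delta+o(1).
\end{equation}

Next, let the kernel of $\Pi$ be spanned by $\lceil\sqrt n\,\rceil$ leading eigenvectors of $\E[WW^*]$. This matrix has trace at most $ns$, so $\E|v^*W|^2\le s\sqrt n$ for each unit vector $v$ in the range of $\Pi$. With $v=\Pi u/\|\Pi u\|$, or $v=0$ if $\Pi u=0$, we have
\[
\|\Pi(W+u)\|^2\ge\|\Pi W\|^2+(1-n^{-1/4})\|\Pi u\|^2-n^{1/4}|v^*W|^2 .
\]
The last term has mean $o(n)$. Also, $\|\Pi W\|^2/n$ lies in $[1-o(1),s+o(1)]$ with probability tending to one. Taking $\varphi(y)$ to be $\|\Pi y\|^2/n$ clipped to $[1,s+\beta\rho]$, we obtain
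\begin{equation}\label{test2}
\E\min\{\|\Pi u\|^2/n,\,\beta\rho\}\le(1+\beta)\rho\delta+o(1).
\end{equation}

For fixed $x\in\CC^{Nn}$ and $r>0$, we have $\E\min\{\|g^*x\|^2,r\}\ge\min\{\|x\|^2,r/\kappa\}$. Indeed, equality holds if $\|x\|^2\le r/\kappa$, and the general case follows by scaling $x$ down. Hence \eqref{test1} and \eqref{test2} give
\[
\E\min\Big\{\frac{\|X\|^2}n,\frac s\kappa\Big\}\le4s\delta+o(1),\qquad
\E\min\Big\{\frac{\|\Pi X\|^2}n,\frac{\beta\rho}\kappa\Big\}\le(1+\beta)\rho\delta+o(1).
\]
Let $\mathcal S=\{\|X\|^2\le ns/\kappa,\ \|\Pi X\|^2\le n\beta\rho/\kappa\}$. Markov's inequality gives $p\le4\kappa\delta+(1+\beta)\kappa\delta/\beta+o(1)$, which implies \eqref{p}. In particular, $p\le1/6+o(1)$. Dividing the last two bounds by $1-p$ gives \eqref{energies}.
\end{proof}

We will use Fano's inequality in the following form. Condition the message and the key on $\mathcal S$, and let $\widetilde W$ be independent of them. Suppose that Bob's decoder, given $b^*X'+\widetilde W$, succeeds with probability at least $q-o(1)$. The conditioning reduces the entropy of $M$ given the key by at most $\log(1/(1-p))$. Therefore
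\begin{equation}\label{fano}
qR\le\frac1nI(X';b^*X'+\widetilde W)+o(1).
\end{equation}

\section{Covert Capacity of the Alice-Bob Link}\label{Sec4}
We prove two converses, one for moderate and one for large jamming power. Together they cover all values of $\rho$.

\subsection{Moderate Jamming Power}\label{Sec4A}
\begin{theorem}\label{moderate}
Let the warden be $\kappa$-regular, and suppose that $\omega\triangleq\big(\kappa^2(1+\rho)^3\delta\big)^{1/5}\le1/4$. Then, for every $G$,
\begin{equation}
C\le C_0+20\,\omega.
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{energy} with $\beta=\omega$. This is allowed because $\kappa\delta\le\omega^5$, and it gives $p\le\omega/10$ for large $n$. Put $K=\lfloor(1-\omega)/\delta\rfloor$.

\textit{Step 1: Bob decodes through $K$ foreign codewords.} Let
\[
W'=J+\sum_{i=1}^Kg_i^*X_i+Z,
\]
where the $(g_i,X_i)$ are independent copies of $(g,X)$. Let $f$ and $f'$ be the densities of $W$ and $W'$. Using independent randomness, define an event $\mathcal A$ that occurs with conditional probability $\min\{1,f(W')/f'(W')\}$. By Lemma~\ref{copies}, $\Pr(\mathcal A)\ge\omega-o(1)$. Given $\mathcal A$, the density of $W'$ is at most $f/\Pr(\mathcal A)$. Thus, when Alice sends an independent $X'$ and the interference is $W'$ given $\mathcal A$, Bob's error probability grows by a bounded factor and still vanishes. With $Y=b^*X'+W'$, \eqref{fano} gives
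\begin{equation}\label{step1}
R\le\frac1nI(X';Y\,|\,\mathcal A)+o(1).
\end{equation}

\textit{Step 2: The interference is nearly Gaussian.} Write $X_i=\chi_iX_i'+(1-\chi_i)X_i''$. Here $\chi_i$ is Bernoulli with mean $1-p$, the vectors $X_i'$ and $X_i''$ have the laws of $X$ given $\mathcal S$ and $\mathcal S^c$, and all are independent. Let $A_i$ be the matrix of the map $x\mapsto\chi_ig_i^*x$. Then
\[
W'=O+\sum_{i=1}^KA_iX_i'+Z,\qquad O\triangleq J+\sum_{i=1}^K(1-\chi_i)g_i^*X_i''.
\]
The pairs $(X_i',A_i)$ satisfy the hypotheses of Lemma~\ref{clt} in Appendix~\ref{AppA}. Apply that lemma with $T=\omega/(s\delta)\ge\kappa$. It provides $t\in[T,2T]$ and side information $V_1,\dots,V_K$. Let $\Gamma$ be the error covariance of the conditional mean estimate of $X'$ from $V_0\triangleq\sqrt t\,X'+Z_0$, where $Z_0$ is an independent standard Gaussian vector. Put
\[
\Omega=\E[(g^*\otimes I)\,\Gamma\,(g\otimes I)],\qquad\Theta=I+K(1-p)\Omega,\qquad V=(O,V_1,\dots,V_K).
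\]
Given the $A_i$, the vector $O$ is independent of the other variables in the lemma. Also, $K\kappa/T\le\kappa s/\omega$. So there is a function $\hat W$ of $V$ such that
\begin{equation}\label{div}
\E D\big(P_{W'|V}\,\|\,\CN(\hat W,\Theta)\big)\le2(\kappa s/\omega)^2\cdot5ns\delta=10n\omega^3 .
\end{equation}
The left side equals $D(P\|Q)$, where $P$ is the law of $(V,W')$, and $Q$ has the same $V$-marginal and the Gaussian conditional law. Let $P_{\mathcal A}$ and $P_{\mathcal A^c}$ be the laws of $(V,W')$ given $\mathcal A$ and $\mathcal A^c$. The identity
\[
\Pr(\mathcal A)D(P_{\mathcal A}\|Q)+\Pr(\mathcal A^c)D(P_{\mathcal A^c}\|Q)=D(P\|Q)+I(1_{\mathcal A};V,W')
\]
shows that $D(P_{\mathcal A}\|Q)\le n\Delta$, where $\Delta=10\omega^2+o(1)$.

\textit{Step 3: Bounding the mutual information.} Everything in this step is conditioned on $\mathcal A$. This leaves $(X',V_0)$ unchanged in law and independent of $(V,W')$. Let $\Xi=\E[(W'-\hat W)(W'-\hat W)^*]$. By the chain rule for relative entropy, the bound on $D(P_{\mathcal A}\|Q)$ implies
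\begin{equation}\label{hW}
h(W'|V)\ge\log\det(\pi e\Theta)+\Tr[\Theta^{-1}(\Xi-\Theta)]-n\Delta.
\end{equation}
We also have $h(W'|V)\le\log\det(\pi e\Xi)$. Hence the eigenvalues $\ell_j$ of $\Theta^{-1/2}\Xi\Theta^{-1/2}$ satisfy $\sum_j(\ell_j-1-\log\ell_j)\le n\Delta$. Since $\ell-1-\log\ell\ge(1-\ell)_+^2/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mismatch}
\Tr[B(\Theta-\Xi)]\le\sum_j(1-\ell_j)_+\le n\sqrt{2\Delta}\qquad\text{whenever }0\preceq B\preceq\Theta^{-1}.
\end{equation}
Let $\Theta_b=\Theta+(b^*\otimes I)\Gamma(b\otimes I)$. The vector $Y-\hat W-b^*\E[X'|V_0]$ has second moment matrix $\Theta_b+\Xi-\Theta$. Bounding its entropy by its cross entropy with $\CN(0,\Theta_b)$ gives
\begin{equation}\label{hY}
h(Y|V,V_0)\le\log\det(\pi e\Theta_b)+\Tr[\Theta_b^{-1}(\Xi-\Theta)].
\end{equation}
Consequently,
\begin{align}
I(X';Y)&\le I(X';V_0)+h(Y|V,V_0)-h(W'|V)\nonumber\\
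&\stackrel{(a)}{\le}10n\omega+\log\det(\Theta_b\Theta^{-1})+\Tr[(\Theta^{-1}-\Theta_b^{-1})(\Theta-\Xi)]+n\Delta\nonumber\\
&\stackrel{(b)}{\le}\log\det(\Theta_b\Theta^{-1})+17n\omega+o(n).\label{step3}
\end{align}
Step $(a)$ uses \eqref{hW}, \eqref{hY}, and $I(X';V_0)\le t\E\|X'\|^2\le10n\omega$. Step $(b)$ uses \eqref{mismatch} and $\sqrt{20}\,\omega+10\omega^2\le7\omega$.

\textit{Step 4: Evaluating the determinant.} For $y\in\CC^n$, consider the nonnegative Hermitian form $a\mapsto(a\otimes y)^*\Gamma(a\otimes y)$ on $\CC^N$. Its trace is $y^*\Omega y$, so its value at $b$ is at most $G\,y^*\Omega y$. Thus $\Theta_b\preceq\Theta+G\Omega$.

Comparison with the estimate $V_0/\sqrt t$ shows that $\Gamma\preceq I/t$. Splitting the trace along $\Pi$ and using \eqref{energies}, we get
\[
\bar\lambda\triangleq\frac{\Tr\Omega}n=\frac{\Tr\Gamma}n\le\frac{\E\|\Pi X'\|^2}n+\frac{N\lceil\sqrt n\,\rceil}{nt}\le\frac{(1+\omega)\rho\delta}{1-p}+o(1).
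\]
The function $\lambda\mapsto\log\big(1+G\lambda/(1+K(1-p)\lambda)\big)$ is concave and increasing. Jensen's inequality over the eigenvalues of $\Omega$, together with $1+K\delta\rho\ge K\delta(1+\rho)$, gives
\[
\frac1n\log\det(\Theta_b\Theta^{-1})\le\log\Big(1+\frac{G\bar\lambda}{1+K(1-p)\bar\lambda}\Big)\le C_0+\log\frac{1+\omega}{(1-p)K\delta}+o(1).
\]
Since $K\delta\ge1-\omega-\omega^5$ and $p\le\omega/10$, the last logarithm is at most $3\omega$. Combining this with \eqref{step1} and \eqref{step3} completes the proof.
\end{proof}

\noindent\textbf{Remark 1.} The gain $G$ enters only through the maximum entropy bound \eqref{hY}. The Gaussian approximation concerns the signal leaked to Willie, whose size is limited by covertness. This is why the error does not grow with the beamforming gain.

\subsection{Large Jamming Power}\label{Sec4B}
A strong jamming signal may have structure at many scales above the noise, and Theorem~\ref{moderate} no longer applies. We now use the unknown phase to show that such structure is worth little.

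Assume $36\kappa\delta\le1$, and take $X'$ from Lemma~\ref{energy} with $\beta=1$. Let $U_0,U_1,\dots$ be independent copies of $g^*X'$, also independent of $X'$. Fix a positive integer $K\le1/\delta$. For $k\ge1$ and $a\in\CC^N$, define
\begin{equation}
S_k\triangleq U_1+\dots+U_k+\sqrt{k/K}\,Z,\qquad\psi_k(a)\triangleq\frac1nI(X';a^*X'+S_k),\qquad L\triangleq\log(1+10s).
\end{equation}
Below, $c_\kappa$ denotes a constant that depends only on $\kappa$ and may change from line to line. We use the submodularity inequality \cite{madiman,konto}: for independent vectors $A,B,B'$ for which the entropies are finite,
\begin{equation}\label{submod}
h(A+B+B')-h(A)\le[h(A+B)-h(A)]+[h(A+B')-h(A)].
\end{equation}

The next lemma says that $S_k$ hides Alice's signal through every channel of moderate norm, including channels that Willie never has.

\begin{lemma}\label{absorb}
For all large $n$, all $k\ge1$, and all $a\in\CC^N$,
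\begin{equation}
\psi_k(a)\le c_\kappa(1+\|a\|^2)L/k.
\end{equation}
\end{lemma}
\begin{proof}
The vector $S_{k+l}$ is distributed as a sum of independent copies of $S_k$ and $S_l$. Hence $\psi_k(a)$ is nonincreasing in $k$. Moreover, giving the receiver two conditionally independent observations in place of their sum shows that
\begin{equation}\label{split}
\psi_{k+l}(a+a')\le\psi_k(a)+\psi_l(a').
\end{equation}
By (A1), $S_k$ is circularly symmetric, so $\psi_k(e^{i\theta}a)=\psi_k(a)$.

By \eqref{submod}, the sequence $f(j)=h(U_1+\dots+U_j+\sqrt{k/K}Z)$ is concave. The $U_i$ have mean zero and mean energy at most $5ns\delta$. Therefore
\begin{equation}\label{avg}
\E\psi_k(g)\le\frac{f(k+1)-f(k)}n\le\frac{f(k+1)-f(0)}{n(k+1)}\le\frac Lk.
\end{equation}

For an integer $r\ge1$, let $\mathcal G_r=\{a:\psi_r(a)\le2\kappa L/r\}$. By \eqref{avg}, $\Pr(g\notin\mathcal G_r)\le1/(2\kappa)$. Thus $\E[|v^*g|^2;g\in\mathcal G_r]\ge1/2$ for every unit vector $v$. Since $\mathcal G_r$ is invariant under phase rotation, $\sup_{a\in\mathcal G_r}{\rm Re}(v^*a)\ge1/\sqrt2$. Its convex hull therefore contains the ball of radius $1/2$.

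By Carath\'eodory's theorem, any $a$ can be written as $\sum_{j=1}^{2N+1}\alpha_ja_j$ with $a_j\in\mathcal G_r$, $\alpha_j\ge0$, and $\sum_j\alpha_j=2\|a\|$. Each $\alpha_j$ is a sum of $\max\{2,\lceil\alpha_j\rceil\}$ complex numbers of modulus one. So $a$ is a sum of at most $q\triangleq\lceil2\|a\|\rceil+4N+2$ elements of $\mathcal G_r$. If $k\ge q$, take $r=\lfloor k/q\rfloor$. Then \eqref{split} gives
\[
\psi_k(a)\le2\kappa qL/r\le4\kappa q^2L/k.
\]
If $k<q$, the Gaussian capacity bound gives $\psi_k(a)\le\log(1+5s\|a\|^2)\le L+2\|a\|\le2q^2L/k$. The lemma follows because $N\le\kappa$.
\end{proof}

\begin{theorem}\label{large}
Let the warden be $\kappa$-regular, with $36\kappa\delta\le1$. For every integer $m\ge2$ with $m^{m+1}\delta\le1$, and for all $G$ and $\rho$,
\begin{equation}
C\le\log(1+\delta G)+c_\kappa\Big(m\log m+\frac{\log(2+\rho)}m\Big).
\end{equation}
\end{theorem}
\begin{proof}
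Take $K=\lfloor1/(m\delta)\rfloor\ge m^m$, and note that $L\le4\log(2+\rho)$.

\textit{Step 1: Replacing the jammer by $S_K$.} Let $W'=J+S_K$. The laws of $X$ and $X'$ are within distance $p$. So Lemma~\ref{copies} and \eqref{p} let us couple $W$ and $W'$, independently of $X'$, so that for large $n$
\[
\alpha\triangleq\Pr(W\ne W')\le K(\delta+p)+o(1)\le8\kappa/m.
\]
For a random vector $A\in\CC^n$, put $\Phi(A)=I(A;A+\widetilde Z)$, where $\widetilde Z$ is an independent standard Gaussian vector. Halving the noise variance raises this information by at most $n\log2$. Splitting $\widetilde Z$ into two independent halves thus shows that, for arbitrarily dependent $A$ and $B$,
\[
\Phi(A+B)\le\Phi(A)+\Phi(B)+2n\log2.
\]
If the law of $A$ is a convolution with $\CN(0,I)$, then $0\le\Phi(A)-h(A)+h(\widetilde Z)\le n\log2$, by \eqref{submod}. For two vectors $A,A'$ of this kind, it follows that
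\[
|h(A)-h(A')|\le\Phi(A-A')+3n\log2.
\]
We apply this to $(W,W')$ and to $(b^*X'+W,\,b^*X'+W')$. Since $\E\|W-W'\|^2\le14ns$, conditioning on whether $W=W'$ gives
\[
\Phi(W-W')\le\log2+n\alpha\log(1+14s/\alpha)\le\log2+n(2\alpha L+1).
\]
Now use \eqref{fano} with $\widetilde W=W$, and note that $I(X';b^*X'+W')\le n\psi_K(b)$. This yields
\begin{equation}\label{transfer}
R\le\psi_K(b)+c_\kappa(1+L/m)+o(1).
\end{equation}

\textit{Step 2: Choosing a scale.} Let $k_j=\lfloor K/m^m\rfloor\,m^j$ for $0\le j\le m$. Each of the numbers $h(S_{k_j})/n-\log(\pi ek_j/K)$ lies in $[0,L]$. Hence there is a consecutive pair $k=k_j$ and $l=k_{j+1}=mk\le K$ with
\begin{equation}\label{flat}
h(S_l)-h(S_k)\le n(\log m+L/m).
\end{equation}
Set $\lambda=\max\{1,\sqrt{G/k}\}$ and $a=b/\lambda$. Then $\|a\|^2\le k$. Since $k\ge1/(4m^{m+1}\delta)$, we also have
\begin{equation}\label{lambda}
\lambda^2\le4m^{m+1}(1+\delta G).
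\end{equation}

\textit{Step 3: Rescaling.} Let $S_l'$ be an independent copy of $S_l$. Adding an independent vector cannot reduce entropy, so
\begin{align}
h(b^*X'+S_k)&\le h(b^*X'+S_k+\lambda S_l')=n\log\lambda^2+h(S_l'+a^*X'+S_k/\lambda)\nonumber\\
&\stackrel{(a)}{\le}n\log\lambda^2+h(S_l)+n\psi_l(a)+n\log2+k\big[h(S_l'+U_0/\lambda)-h(S_l')\big].\label{rescale}
\end{align}
Step $(a)$ applies \eqref{submod} to $a^*X'$ and to the $k+1$ summands of $S_k/\lambda$. The Gaussian summand contributes at most $n\log(1+k/l)\le n\log2$.

Write $U_0=g^*X'_0$. The bracket in \eqref{rescale} equals
\[
I(g,X_0';S_l'+U_0/\lambda)=I(g;S_l'+U_0/\lambda)+n\E\psi_l(g/\lambda).
\]
Given $X_0'$ and the non-Gaussian summands of $S_l'$, the vector $g$ is observed through a linear Gaussian channel of rank at most $N$. So the first term on the right is at most $N\log(1+\kappa Kns)=o(n)$. By Lemma~\ref{absorb} and $l=mk$, both $\psi_l(a)$ and $k\E\psi_l(g/\lambda)$ are at most $c_\kappa L/m$. Subtracting $h(S_k)$ from \eqref{rescale} and using \eqref{flat}, we obtain
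\[
\psi_K(b)\le\psi_k(b)\le\log\lambda^2+\log(2m)+c_\kappa L/m+o(1).
\]
Together with \eqref{transfer} and \eqref{lambda}, this proves the theorem.
\end{proof}

\subsection{Capacity for All Gains and Powers}\label{Sec4C}
We can now prove the main result. It applies to any warden satisfying (A1) and (A2).

\begin{theorem}\label{main}
For every law of $\hat g$ and every $\varepsilon>0$, there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $\Pr(\sigma>1)\le\delta_0$, then
\begin{equation}\label{maineq}
0\le C-\log\Big(1+\frac{\delta G\rho}{1+\rho}\Big)\le\varepsilon\log(2+\rho)
\end{equation}
for all $b$, all $\Sigma$, and all $\rho>0$.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{ach}. For the upper bound, first let the warden be $\kappa$-regular. Put $\Lambda=\log(1/\delta)$, and let $\delta$ be small in terms of $\kappa$.

\textit{Case I:} If $\rho\le\delta^{-1/4}$, then $\omega\le(8\kappa^2)^{1/5}\delta^{1/20}$, and Theorem~\ref{moderate} applies.

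\textit{Case II:} If $\rho>\delta^{-1/4}$, then $\log(1+\delta G)\le C_0+\log2$ and $\log(2+\rho)\ge\Lambda/4$. Apply Theorem~\ref{large} with $m=\lceil\Lambda^{1/3}\rceil$, for which $m\log m=O(\Lambda^{2/3})$.

In both cases,
\begin{equation}\label{regular}
C\le C_0+c_\kappa\Lambda^{-1/3}\log(2+\rho).
\end{equation}

For a general warden, let $\mathcal E=\{\|\hat g\|^2\le r,\ \sigma\le1\}$ and $\eta=\E[\|\hat g\|^2;\mathcal E^c]$. Then $\eta\le\E[\|\hat g\|^2;\|\hat g\|^2>r]+r\delta_0$. Choose $r$, and then $\delta_0$, so that $\eta\le\min\{1/2,\varepsilon/8\}$. Consider a second warden with channel $g1_{\mathcal E}$ and unit noise variance. On $\mathcal E$, the true warden can simulate him by adding noise. Off $\mathcal E$, the second warden learns nothing. So every $\delta$-covert scheme is also $\delta$-covert against him.

The covariance of his channel is at least $(1-\eta)\Sigma$. He is therefore $2r$-regular, and his value of \eqref{G} is at most $G/(1-\eta)$. By \eqref{regular},
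\[
C\le C_0+2\eta+c_{2r}\Lambda^{-1/3}\log(2+\rho).
\]
Decreasing $\delta_0$ if necessary gives \eqref{maineq}.
\end{proof}

\noindent\textbf{Remark 2.} Fix $\rho$ and the law of $\hat g$, let $\sigma\le1$, and let $\delta\to0$ with $\delta G\to\gamma$. Theorem~\ref{main} then gives the exact limit $C\to\log(1+\gamma\rho/(1+\rho))$. Covertness and directivity are thus exchanged one for one: to keep the rate when $\delta$ is divided by ten, $G$ must rise by $10$ dB, whatever the code or jamming waveform.

\section{Practical Scenarios, Discussions, and Future Directions}\label{Sec5}
We apply the results to two mmWave settings, examine the assumptions, and state what remains open.

\subsection{The Dual-Beam Transmitter}
In \cite{jamali}, the data array has main and side lobe gains $M_{a,f}$ and $m_{a,f}$, and the jamming array has gains $M_{a,s}$ and $m_{a,s}$. The jamming signal is independent of Alice's activity and unknown to Bob, so this is the case $N=1$ of our model. Suppose that the beams are aligned. Let Willie's two fading coefficients be independent, with uniform phases and Nakagami parameter $\nu_w>1$. The ratio of their squared magnitudes has mean $\nu_w/(\nu_w-1)$. For given fading coefficients $\tilde h_{ab,f}$ and $\tilde h_{ab,s}$ at Bob, we get
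\begin{equation}
G=\frac{M_{a,f}M_{a,s}}{m_{a,f}m_{a,s}}\cdot\frac{\nu_w-1}{\nu_w}\cdot\frac{|\tilde h_{ab,f}|^2}{|\tilde h_{ab,s}|^2}.
\end{equation}
The law of $\hat g$ does not depend on the lobe gains. Also, $\sigma^2$ is proportional to $m_{a,s}/M_{a,s}$, so $\Pr(\sigma>1)\to0$ as the jamming beam sharpens. By Theorem~\ref{main}, the uniform-power noise of \cite{jamali} attains the capacity of this link in the limit of sharp beams and strict covertness.

\subsection{Uncertainty about Willie's Location}
Suppose that no law for Willie's channel is available. Instead, $\sigma=1$ and $g$ may be any element of a compact set $\mathcal W$ that spans $\CC^N$ and is invariant under phase rotation. Let $C_{\mathcal W}$ be the capacity when the expectation in \eqref{covert} is replaced by a supremum over $g\in\mathcal W$. This also covers any number of non-cooperating wardens.

\begin{corollary}\label{region}
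Let $G_{\mathcal W}=\max\{|b^*w|^2:|g^*w|\le1\text{ for all }g\in\mathcal W\}$. If $\beta\triangleq(N^4(1+\rho)^3\delta)^{1/7}\le1/4$, then
\begin{equation}
0\le C_{\mathcal W}-\log\Big(1+\frac{\delta G_{\mathcal W}\,\rho}{1+\rho}\Big)\le22\beta.
\end{equation}
\end{corollary}
\begin{proof}
For the lower bound, use the maximizing beam in the proof of Proposition~\ref{ach}.

For the upper bound, we build a random warden supported on $\mathcal W$, following Elfving's argument in experimental design \cite{elfving}. For every $w$, we have ${\rm Re}(b^*w)\le\sqrt{G_{\mathcal W}}\max_{g\in\mathcal W}{\rm Re}(g^*w)$. So $b/\sqrt{G_{\mathcal W}}$ is the mean of some law on $\mathcal W$. The second moment matrix $\Sigma_1$ of this law satisfies $bb^*\preceq G_{\mathcal W}\Sigma_1$.

Next, choose $N$ elements of $\mathcal W$ with the largest absolute determinant. By Cramer's rule, the coordinates of every $g\in\mathcal W$ in this basis have modulus at most one. The uniform law on the basis therefore has a second moment matrix $\Sigma_2$ with $g^*\Sigma_2^{-1}g\le N^2$ on $\mathcal W$.

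Mix the two laws with weights $1-\beta$ and $\beta$, and multiply by a uniform phase. The resulting warden is $(N^2/\beta)$-regular, and he has $G\le G_{\mathcal W}/(1-\beta)$. Theorem~\ref{moderate} applies with $\omega=\beta$, and $-\log(1-\beta)\le2\beta$.
\end{proof}

For example, take a perfectly calibrated uniform linear array with line-of-sight links and an omnidirectional jammer at Alice's site. Let $b=(1,\dots,1)$. Let Willie be anywhere outside a guard sector, so that $g=e^{i\theta}(1,e^{i\phi},\dots,e^{i(N-1)\phi})$ with $\phi_0\le|\phi|\le\pi$, where $0<\phi_0<\pi$. Among polynomials of degree less than $N$ that are bounded by one on this arc, the largest modulus at the point $1$ is $\cosh((N-1)\xi)$, where $\cosh\xi=\sec(\phi_0/2)$. It is attained by the Dolph--Chebyshev pattern \cite{dolph}. Hence $G_{\mathcal W}=\cosh^2((N-1)\xi)$. By Corollary~\ref{region}, for fixed $\rho$ and any fixed rate $R>0$, the least number of antennas that supports $R$ is
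\begin{equation}
N=(1+o(1))\frac{\log(1/\delta)}{2\xi}\qquad\text{as }\delta\to0.
\end{equation}

\subsection{Where Noise Jamming Is Not Optimal}
The rate $C_0$ never exceeds $\log(1+\delta G)$. The capacity, in contrast, is unbounded in $\rho$, so the factor $\log(2+\rho)$ in \eqref{maineq} cannot be replaced by a function of smaller order.

\begin{proposition}\label{prelog}
For a $\kappa$-regular warden with $36\kappa\delta\le1$,
\begin{equation}
\frac\delta{10}\le\liminf_{\rho\to\infty}\frac C{\log\rho}\le\limsup_{\rho\to\infty}\frac C{\log\rho}\le c_\kappa(1+G)\,\delta.
\end{equation}
\end{proposition}
\begin{proof}
For the upper bound, take $K=\lfloor1/(16\kappa\delta)\rfloor$ in Section~\ref{Sec4B}. The laws of $W$ and $J+S_K$ are within distance $K(\delta+p)+o(1)\le1/2$. So \eqref{fano} gives $R/2\le\psi_K(b)+o(1)$, and Lemma~\ref{absorb} applies.

For the lower bound, let $K=\lfloor1/\delta\rfloor$ and $q=1/(K+1)\in[\delta/2,\delta)$. A \textit{sparse signal} is generated as follows. Draw one amplitude $\sqrt\rho\,e^{-\tau}$, with $\tau$ uniform on $[0,\tau_0]$. Make each of the $n$ positions active independently with probability $q$. Fill the active positions with independent $\CN(0,1)$ symbols times the amplitude.

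The jammer sends the sum of $k$ independent sparse signals, where $k$ is uniform on $\{0,\dots,K\}$. Its power is at most $Kq\rho<\rho$, so enforcing the energy limit changes its law by $o(1)$. Alice sends one sparse signal along the beam $w$ of Proposition~\ref{ach}. Her amplitude, active positions, and Gaussian codebook form the key. At Willie, her transmission raises $k$ by one, and the log-amplitude of the added signal is shifted by $\log|g^*w|$. When $g^*w\ne0$, this gives
\[
\TV(Q_0,Q_1)\le q+\min\big\{1,\big|\log|g^*w|\big|/\tau_0\big\}+o(1),
\]
and otherwise $Q_0=Q_1$. Thus \eqref{covert} holds for a large $\tau_0$ that does not depend on $\rho$.

Bob looks for a codeword whose noiseless image is within distance one of $Y_b$ in at least a fifth of Alice's $n_1=qn+o(n)$ active positions. A position is unjammed and has noise of modulus at most one with probability at least $(1-q)^K(1-1/e)>1/5$. So the true codeword passes with probability tending to one. Any other codeword matches a given position with probability at most $e^{2\tau_0}/(G\rho)$. For large $\rho$, it therefore passes with probability at most $2^{n_1}(e^{2\tau_0}/(G\rho))^{n_1/5}$. The union bound shows that $C\ge(q/5)\log\rho-O(1)$.
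\end{proof}

\noindent\textbf{Remark 3.} Assumption (A1) is also needed. Let $N=1$, $g=\sigma=1$, and $b=i\sqrt G$, and run the scheme of Proposition~\ref{ach} with real symbols. It is still $\delta$-covert, and the imaginary part of $Y_b$ is free of jamming. The rate $\frac12\log(1+2\delta G\rho)$ is therefore achievable. For $\delta G=1$, this exceeds $C_0$ by at least $\frac12\log(1+2\rho)-\log2$, however small $\delta$ is.

\subsection{Future Directions}
\subsubsection{Finite $\delta$} Our characterization is asymptotic and its error is additive. It does not determine the ratio $C/C_0$ when $C_0\to0$. The explicit constants are also too large to be useful at values such as the $\delta=0.05$ of \cite{jamali}. We do not know the sharp order of the error.

\subsubsection{Other channels} Theorem~\ref{main} does not cover a warden who often hears the jammer less well than Bob does. It also excludes independent Rayleigh fading on Willie's two links, where (A2) fails. Several radio-frequency chains at Bob, Willie, or the jammer lead to matrix problems that we have not solved.

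\subsubsection{Outage and key length} We required a vanishing error probability on a given Alice-Bob channel, and the scheme of Proposition~\ref{ach} uses a long key. The best rate at a fixed outage probability, and the shortest sufficient key, are not determined here.

\section{Conclusions}\label{Sec6}
We determined the covert capacity of a jammer-assisted directional link under strict covertness, over all codes and all jamming distributions. It equals $\log(1+\delta G\rho/(1+\rho))$ up to an error $o(1)\log(2+\rho)$, uniformly in the beamforming gain and the jamming power. In this limit, the array and the uncertainty about Willie matter only through the single number $G$. Noise jamming is asymptotically optimal because a jammer that hides one codeword must resemble a sum of many, and such a sum harms Bob as much as noise does.

\appendices
\section{A Gaussian Approximation for Sums of Codewords}\label{AppA}
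We use two standard facts.
\begin{itemize}
\item \textit{Contraction of Hermite components} \cite[Ch.~4]{janson}. Let $Z$ and $\hat Z$ be jointly Gaussian standard vectors with $\E[\hat Z|Z]=HZ$. If a square-integrable $f$ has no Hermite components of degree zero or one, then $\E\|\E[f(\hat Z)|Z]\|^2\le\|H\|^4\,\E\|f(\hat Z)\|^2$, where $\|H\|$ is the operator norm.
\item \textit{The Gaussian logarithmic Sobolev inequality} \cite{gross}. Let $S$ have a smooth positive density $f$ on $\CC^n$, with score $-\partial\log f/\partial\bar y$. Let $v(y)$ be this score minus $\Theta^{-1}(y-y_0)$. Then $D(f\|\CN(y_0,\Theta))\le\E[v(S)^*\Theta\,v(S)]$.
\end{itemize}

\begin{lemma}\label{clt}
Let $X$ be a bounded random vector in $\CC^d$. Let $A$ be an independent random $n\times d$ matrix with $A^*A\preceq\kappa I$ and $\E[A^*A]\preceq I$, such that $e^{i\theta}A$ has the law of $A$ for every real $\theta$. Let $\Gamma_t$ be the error covariance of the conditional mean estimate of $X$ from $\sqrt t\,X$ plus standard Gaussian noise. Let $(X_i,A_i)$, $i\le K$, be independent copies of $(X,A)$, and let $Z,Z_1,\dots,Z_K$ be independent standard Gaussian vectors, independent of these copies. Define
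\begin{align*}
S&=\sum_iA_iX_i+Z,& V_i&=\big(A_i,\ (tI-A_i^*A_i)^{1/2}X_i+Z_i\big),\\
\hat S&=\sum_iA_i\E[X_i|V_i],& \Theta&=I+K\E[A\Gamma_tA^*].
\end{align*}
Then, for every $T\ge\kappa$, there is $t\in[T,2T]$ such that
\begin{equation}\label{clteq}
\E D\big(P_{S|V_1,\dots,V_K}\,\|\,\CN(\hat S,\Theta)\big)\le\Big(\frac{K\kappa}T+\frac{K^2\kappa^2}{T^2}\Big)\E\|X\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The matrices $\Gamma_t$ decrease with $t$, and $\Tr\Gamma_t\le\E\|X\|^2$. Hence $\int_T^{2T}\Tr(\Gamma_{t-\kappa}-\Gamma_t)\,dt\le\kappa\E\|X\|^2$. Fix $t\in[T,2T]$ with
\begin{equation}\label{tchoice}
\Tr(\Gamma_{t-\kappa}-\Gamma_t)\le(\kappa/T)\E\|X\|^2 .
\end{equation}

\textit{Step 1: One summand.} Put $B_i=(tI-A_i^*A_i)^{1/2}$ and $\hat Z_i=(A_i^*Z+B_iZ_i)/\sqrt t$. The vector $\hat Z_i$ is standard Gaussian and independent of $(X_i,A_i)$. Moreover, $\sqrt t\,X_i+\hat Z_i$ is a sufficient statistic for $X_i$ given $(V_i,A_iX_i+Z)$. Define
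\[
\hat X_i=\E[X_i\,|\,V_i,A_iX_i+Z]=\E[X_i\,|\,\sqrt t\,X_i+\hat Z_i],\qquad e_i=A_i\big(\hat X_i-\E[X_i|V_i]\big).
\]
Since $B_i^2\succeq(t-\kappa)I$, the observation $V_i$ can be degraded to $\sqrt{t-\kappa}\,X_i$ plus standard Gaussian noise independent of $(X_i,A_i)$. By orthogonality and \eqref{tchoice},
\begin{align}
\E\|e_i\|^2&=\E\|A_i(X_i-\E[X_i|V_i])\|^2-\E\|A_i(X_i-\hat X_i)\|^2\nonumber\\
&\le\Tr\big[\E[A^*A](\Gamma_{t-\kappa}-\Gamma_t)\big]\le(\kappa/T)\E\|X\|^2 .\label{ei}
\end{align}

\textit{Step 2: $\E[e_i|Z]$ is almost linear.} The error $X_i-\hat X_i$ is orthogonal to $\sqrt t\,X_i+\hat Z_i$, which gives $\E[\hat X_i\hat Z_i^*]=\sqrt t\,\Gamma_t$. So the Hermite expansion of $F(z)=\E[\hat X_i|\hat Z_i=z]$ has the form
\[
F(z)=\E X+\sqrt t\,\Gamma_tz+\Gamma'\bar z+F_2(z).
\]
Here $\Gamma'$ is a fixed matrix, $F_2$ collects the degrees two and higher, and $\E\|F_2(\hat Z_i)\|^2\le\E\|X\|^2$. Since $X_i$ is independent of $(A_i,Z,Z_i)$, we have $\E[\hat X_i|A_i,Z]=\E[F(\hat Z_i)|A_i,Z]$. Also, $\E[\hat Z_i|A_i,Z]=A_i^*Z/\sqrt t$, and $\E[X_i|V_i]$ has mean $\E X$ given $(A_i,Z)$. Therefore
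\[
\E[e_i|A_i,Z]=A_i\Gamma_tA_i^*Z+t^{-1/2}A_i\Gamma'A_i^{\mathsf T}\bar Z+\E[A_iF_2(\hat Z_i)|A_i,Z].
\]
Average over $A_i$. The middle term vanishes by phase invariance. For the last term, apply the Hermite contraction given $A_i$, with $\|H\|^2\le\kappa/t$, and then use $\E[A^*A]\preceq I$. We obtain
\begin{equation}\label{linear}
\E[e_i|Z]=\E[A\Gamma_tA^*]Z+r(Z),\qquad\E\|r(Z)\|^2\le(\kappa/T)^2\,\E\|X\|^2 .
\end{equation}

\textit{Step 3: The score of the sum.} Let $\zeta=\sum_ie_i-(\Theta-I)Z$. The $e_i$ are independent and identically distributed given $Z$. Hence
\[
\E\|\zeta\|^2\le K\E\|e_1\|^2+K^2\E\|r(Z)\|^2 .
\]
By \eqref{ei} and \eqref{linear}, this is at most the right side of \eqref{clteq}.

Write $V=(V_1,\dots,V_K)$. Given $V$, $S$, and all $X_j$ with $j\ne i$, the conditional mean of $X_i$ is $\hat X_i$. So $\E[A_iX_i|V,S]=\E[A_i\hat X_i|V,S]$, and
\[
S-\hat S=\E\Big[\sum_ie_i+Z\,\Big|\,V,S\Big]=\Theta\,\E[Z|V,S]+\E[\zeta|V,S].
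\]
The score of $S$ given $V$ is $\E[Z|V,S]$. It therefore differs from $\Theta^{-1}(S-\hat S)$ by $-\Theta^{-1}\E[\zeta|V,S]$. Since $\Theta\succeq I$, the logarithmic Sobolev inequality bounds the left side of \eqref{clteq} by $\E\|\zeta\|^2$.
\end{proof}

\end{document}
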